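# Distribution of nests in the O(1) loop model, and boundary size of critical percolation clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the distribution of the number of nests in the link pattern of the O(1) loop model, on a strip and on a cylinder of any size. This proves the product formulas conjectured by de Gier in 2002 and their extension to arbitrary depth. The same argument gives the exact law of the number of boundary vertices in a cluster of critical bond percolation on a half-plane of $\mathbb Z^2$.

**Résumé.** Nous déterminons la loi du nombre de nids dans le modèle de boucles O(1), sur une bande et sur un cylindre, ce qui démontre les formules conjecturées par de Gier. Nous obtenons aussi la loi exacte du nombre de sommets du bord appartenant à un amas de percolation critique dans un demi-plan.

## 1 Introduction

A *link pattern* is a noncrossing pairing of $L$ points on a line or a circle, with one point left alone when $L$ is odd. Its *nests* are its outermost arcs. The O(1) loop model, which describes the interfaces of critical bond percolation on the square lattice, produces a random link pattern on the boundary of a semi-infinite strip or cylinder. Its law is also the stationary law of the Temperley–Lieb stochastic process [21], known on the strip as the raise and peel model [12].

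In 2002, de Gier [10] conjectured product formulas for the distribution of the number of nests. They were extended to patterns of arbitrary depth in [2, 11], and used in [11] to predict a boundary phase transition and a limit law with a cubic exponential tail. To our knowledge they have remained open. On the strip, the first term is known.

**Theorem 1** (de Gier, Pyatov, Zinn-Justin [13]). *On the strip of width $2n$, the probability of a single nest is*
$$\prod_{i=1}^{n-1}\frac{(2i-1)(3i+4)}{(i+2)(6i+1)}.$$

On the cylinder, the following result plays a similar role.

**Theorem 2** (Fonseca, Zinn-Justin [9]). *On the cylinder of circumference $2n$, two given neighbouring points are joined with probability $\frac32\,\frac{n^2+1}{4n^2-1}$.*

Romik [20] deduced the value $3/8$ for the half-plane, and Akyazi-Zavadski, Berestycki and Chhita [1] recently treated any fixed number of concentric arcs. These events involve a bounded number of points, whereas the number of nests depends on the whole boundary. Povolotsky's density of non-contractible loops [19] amounts to one value of the nest generating function on even cylinders.

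We obtain the full distributions. Write $(a)_j=a(a+1)\cdots(a+j-1)$, and for $0\le j\le d$ put
$$f_j^{a,d}=4^j\,\frac{(a)_j\,(-d)_j\,(a+d+\frac12)_j}{j!\,(-2d)_j\,(2a+2d+1)_j}.$$
Let $\nu$ be the number of nests. The probability $S(L,d;j)$ of having $j+1$ nests at depth $d$ is defined in Section 2.

**Theorem 3.** *On the strip of width $L$, for $0\le j\le d<\lceil L/2\rceil$,*
$$S(L,d;j)=S(L,d;0)\,f_j^{L-2d,\,d}.\tag{1}$$
*In particular, for $L=2n$ and $1\le k\le n$,*
$$\mathbb P(\nu=k)=k\,\frac{4^{n+k}}{27^n}\,\frac{(\frac12)_{n+k}}{(\frac13)_{2n}}\,\frac{(3n+1)!\,(2n-k-1)!}{n!\,(n-k)!\,(2n+k+1)!},\tag{2}$$
$$3\,\mathbb E\nu+1=\prod_{i=0}^{n-1}\frac{(2i+1)(3i+4)}{(i+1)(6i+1)}.\tag{3}$$

**Theorem 4.** *On the cylinder of circumference $L$, for $1\le k\le n$,*
$$\mathbb P(\nu=k)=\frac{3n}{4n^2-1}\,f_{k-1}^{3/2,\,n-1}\qquad(L=2n),\tag{4}$$
$$\mathbb P(\nu=k)=\frac{3k+2}{5}\,f_{k-1}^{5/2,\,n-1}\prod_{i=0}^{n-2}\frac{(2i+1)(3i+7)}{(2i+7)(3i+5)}\qquad(L=2n+1).\tag{5}$$

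Formulas (1)–(4) are the conjectures mentioned above, and (5) is their companion for odd cylinders. By the correspondence of Cantini and Sportiello [5], Theorem 4 also enumerates half-turn symmetric fully packed loops by nests. In [11], formula (1) is phrased for mirror-symmetric fully packed loops. We prove it for the loop model and do not address the correspondence between the two.

We have not seen the next result stated before, even as a conjecture.

**Theorem 5.** *Consider bond percolation with parameter $1/2$ on $\{(i,j)\in\mathbb Z^2: i+j\ge0\}$. Let $K$ be the number of vertices of the line $i+j=0$ in the cluster of the origin. Then, for $k\ge1$,*
$$\mathbb P(K\ge k)=\frac{3k-1}{2k-1}\binom{2k}{k}4^{-k}.\tag{6}$$
*For the analogous variable $K_n$ on the cylinder of circumference $2n$, and $1\le k\le n$,*
$$\mathbb P(K_n\ge k)=\frac{3k-1}{2k-1}\binom{2k}{k}\prod_{i=0}^{k-1}\frac{n^2-i^2}{4n^2-i^2}.\tag{7}$$

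The case $k=2$ of (7) is Theorem 2. We also obtain the limit laws.

**Corollary 6.** *As $L\to\infty$, the variable $\nu^3/L^2$ converges in law to a Gamma variable of scale $1$. Its shape parameter is $2/3$ on even strips, $1/3$ on odd strips, $1/2$ on even cylinders and $7/6$ on odd cylinders.*

The method comes from the work of Aval and Duchon [3] on quarter-turn symmetric alternating sign matrices, which builds on Kuperberg [16]. One distinguished line carries two independent parameters. The Yang–Baxter equation makes the partition function symmetric in the remaining ones, so that a single specialization, at which a vertex freezes, yields enough conditions to identify a polynomial. Here the distinguished line is an extra row of tiles, with one parameter at each end.

Two other ingredients are borrowed. Boundary weights satisfying Sklyanin's reflection equation [22] were used to compute sums of ground state components in [17]. Identifying a polynomial from a functional equation and an order of vanishing is an idea of Stroganov [23].

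Section 2 defines nests and relates them to percolation. Section 3 introduces the inhomogeneous models and states the result on partition functions from which the theorems follow. Section 4 contains the proofs.

## 2 Nests in link patterns

A *tile* is a unit square carrying two arcs between midpoints of its sides. Tile I joins left to bottom and top to right. Tile E joins left to top and bottom to right.

We fill a strip of width $L$, or a cylinder of circumference $L$, unbounded upwards, with independent uniform tiles. On the strip, the rows are grouped in pairs, and the two rows of a pair are joined by a half-circle on each side. The paths pair the $L$ points of the bottom boundary. If $L$ is odd, one point, the *defect*, is joined to infinity. We view the cylinder as a disc punctured at infinity.

A row E, I, E, I, … creates the arcs $(1,2),(3,4),\dots$ below it, whatever lies above. Hence the link pattern is almost surely well defined, and its law is the only one invariant under the addition of a row (of a pair of rows on the strip).

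**Definition 7.** On the cylinder, a *nest* is an arc that no other arc separates from the puncture.

On the strip, if $L$ is odd, first join the defect to an additional point $L+1$. The pattern then has $2N$ points, where $N=\lceil L/2\rceil$, and a *nest* is an arc lying under no other arc. For $0\le j\le d<N$, let $S(L,d;j)$ be the probability of the following event: $i$ is joined to $2N+1-i$ for all $i\le N-1-d$, and the pattern formed by the other $2d+2$ points has $j+1$ nests.

Thus $S(L,N-1;j)=\mathbb P(\nu=j+1)$. For example, on the strip of width 6:

| pattern | `((()))` | `(()())` | `()(())` | `(())()` | `()()()` |
|---|---|---|---|---|---|
| $26\times$ probability | 1 | 4 | 5 | 5 | 11 |
| nests | 1 | 1 | 2 | 2 | 3 |

The totals $5,10,11$ are proportional to $f_j^{2,2}=1,\,2,\,11/5$.

On the cylinder of circumference $2n$, call *seam* the gap between the points $2n$ and $1$. Let $K_n$ be the number of gaps in the same region of the disc as the seam. This is the number of nests of the pattern obtained by forgetting the puncture and cutting the circle at the seam.

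**Lemma 8.** *The variable $K_n$ converges in law to $K$.*

*Proof.* Colour the corners of the tiles alternately black and white, the corner at the seam being black. Declare the black diagonal of a tile open if the arcs do not cross it. This is bond percolation with parameter $1/2$ on a rotated square lattice, and the gaps are the corners on the bottom line.

An open path crosses no arc. Conversely, two consecutive gaps of a black region are joined by an open path running alongside the arc between them. So $K_n$ counts the boundary vertices in the cluster of the seam.

In the half-plane this cluster is almost surely finite [15]. The two models can be coupled on any fixed box once $n$ is large, and the lemma follows. ∎

## 3 Loop models and partition functions

### 3.1 Notations

We work with linear combinations of link patterns. The operator $e_i$ joins the paths arriving at $i$ and $i+1$, and creates a new arc between these two points. Closed loops are erased. Put
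$$w(u,v)=1+u-v+3uv,\qquad R_i(u,v)=\frac{w(v,u)+2(u-v)\,e_i}{w(u,v)}.$$
This is the Temperley–Lieb $R$-matrix at $q=e^{2i\pi/3}$, in the coordinate $s$ for which the usual spectral parameter is $(1-i\sqrt3s)/(1+i\sqrt3s)$. It represents the crossing of two lines with parameters $u$ and $v$, which exchange their positions $i$ and $i+1$.

The two coefficients of $R_i$ add up to $1$. Moreover,
$$R_i(u,u)=1,\qquad R_i(u,v)=R_i(-v,-u),\qquad R_i(t,0)=(1-p)+p\,e_i,$$
where throughout
$$p=\frac{2t}{1+t},\qquad x=p(1-p)=\frac{2t(1-t)}{(1+t)^2}.$$

Consider $m$ consecutive points with parameters $z_1,\dots,z_m$. To *add a row with parameter $t$* under them, insert a small arc on their left, and carry its right extremity across them by $R(t,z_1),\dots,R(t,z_m)$. The two new points are the *ends* of the row. When all $z_i$ vanish, this is a row of tiles in which E has weight $p$ and I has weight $1-p$.

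The transfer matrix $T(z_1,\dots,z_L)$ starts by adding a row with parameter $t=1/3$ under all the points.

- On the cylinder, it then joins the two ends across the seam.
- On the strip, it carries the right end back by $R(z_L,-t),\dots,R(z_1,-t)$, and then joins the two ends.

The matrix $T$ preserves the sum of the components. At $z=0$ it is the transition matrix of Section 2, whose eigenvalue $1$ is simple. So $T$ has a unique fixed vector $\Psi(z_1,\dots,z_L)$ with sum $1$. This vector is rational in $z$ and regular at the origin, and $\Psi(0)$ is the law of the link pattern.

A *closure* of consecutive points joins some of them from below and turns the others into dead ends. We denote it by the list of joined pairs, such as $[\,]$, $[12]$ or $[14,23]$. Under two points with parameters $s,-s$ we use
$$\kappa_{12}(s)=\frac{2s\,[12]+(1-3s)\,[\,]}{1-s}.$$
Its coefficients add up to $1$, and $\kappa_{12}(0)=[\,]$.

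### 3.2 Partition functions for the five cases

We divide the $L$ points into $m$ consecutive *inner* points and some *spectators*, and put $r=\lfloor m/2\rfloor$. The spectators have parameter $0$. The inner points have parameters $s_1,-s_1,\dots,s_r,-s_r$, followed by one $0$ if $m$ is odd. Write $\mathbf s=(s_1,\dots,s_r)$.

Start from $\Psi$ and add a row with parameter $t$ under the inner points. Close the inner pairs by $\kappa(s_1),\dots,\kappa(s_r)$, and make the unpaired inner point, if any, a dead end. The partition function $Z(t;\mathbf s)$ is the total weight of the event $\mathcal E$ given in the following table. The last column is used in Theorem 9.

| case | geometry | $m$ | event $\mathcal E$ | $h(t)$ |
|---|---|---|---|---|
| I | strip, $L=2d+2+\ell$ | $2d+2$ | the ends are joined, and the spectators form concentric arcs around them | $\left(\frac{1-t}{1+t}\right)^{\ell}$ |
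| II | strip, $L=2d+1$ | $2d+1$ | the left end is the defect | $1$ |
| III | cylinder, $L=2n$ | $2n$ | the ends are joined by a path which, closed across the seam, surrounds the puncture | $\frac1{w(t,-t)}$ |
| IV | cylinder, $L=2n+1$ | $2n$ | the ends are joined, and the spectator is the defect | $\frac1{(1+t)^2w(t,-t)}$ |
| V | cylinder, $L=2n$ | $2n$ | the ends are joined | $\frac1{w(t,-t)}$ |

In case I there are $\lceil\ell/2\rceil$ spectators on the left and $\lfloor\ell/2\rfloor$ on the right. When $\ell$ is odd, $\mathcal E$ requires the leftmost one to be the defect. Note that $w(t,-t)=(1-t)(1+3t)$.

The function $Z$ is rational and regular at the origin. Put $\varepsilon=1$ in case V and $\varepsilon=0$ otherwise, and define
$$\varphi(t;\mathbf s)=h(t)\big((1-t)Z(t;\mathbf s)-2\varepsilon t\big).$$

**Theorem 9.** *In the ring of rational functions regular at the origin, $\varphi(t;\mathbf s)+\varphi(-t;\mathbf s)$ is divisible by $\prod_{j=1}^r(t^2-s_j^2)$. In case II it is divisible by $t^2$ times this product.*

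This theorem constrains the distribution of nests because, at $\mathbf s=0$, the extra row counts them.

**Lemma 10.** *In cases I to V respectively, $Z(t;0)$ equals*
$$x\sum_jS(L,d;j)x^j,\qquad p\sum_jS(L,d;j)x^j,\qquad \sum_k\frac{k\,\mathbb P(\nu=k)}{2n}x^k,\qquad \sum_k\frac{\mathbb P(\nu=k)}{2n+1}x^k,\qquad \mathbb E\,x^{K_n}.$$

*Proof.* All the points under the row are dead ends. Fix the pattern above the row and follow the path from the left end.

Suppose that it enters the tile under an inner point $i$ from the left. With weight $1-p$ it goes down and dies. With weight $p$ it goes up to $i$. If $i$ is the defect or is joined to a spectator, the path stops there.

Otherwise $i$ is joined to an inner point $i'>i$, and the path comes down into the tile under $i'$. With weight $1-p$ it continues to the right. With weight $p$ it turns left, and is then trapped between $i$ and $i'$, since the right side of the tile under $i$ leads to a dead end.

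So the ends can be joined only if the inner points split into consecutive blocks, each with its first and last points paired. The weight is then $x$ per block. This gives cases I and V. In case II, the path passes the $j$ nests to the left of the defect and then goes up, with weight $x^jp$.

In case III, the path follows the boundary of the region containing the seam. It surrounds the puncture exactly when the puncture lies in that region, and the blocks are then the nests. A pattern with $k$ nests has $k$ of its $2n$ gaps in the punctured region, and we conclude by rotation invariance.

In case IV, no block contains the defect, since that block would be the only one of odd length and $m$ is even. So the spectator is the defect and the blocks are the nests. We conclude again by rotation invariance. ∎

## 4 Proofs

We first show that a polynomial of degree $d$ in $x$ is determined by $d$ parity conditions in $t$. We then obtain these conditions from symmetries and one specialization.

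### 4.1 Polynomials

Call a power series in $t$ *$d$-even* if its odd part is $O(t^{2d+1})$. This property is unaffected by multiplication by an invertible even series. Put
$$F_{a,d}(x)=\sum_{j=0}^df_j^{a,d}x^j,\qquad \widehat F_{a,d}(x)=\sum_{j=0}^d(2a+3j)f_j^{a,d}x^j.$$

**Lemma 11.** *Let $a>0$ or $a=-\frac12$, and let $P$ be a polynomial of degree at most $D$, where $D\ge d$.*

1. *The series $(1+t)^{-2a}P(x)$ is $d$-even if and only if $P$ is a linear combination of $F_{a,d},\dots,F_{a,D}$.*
2. *The series $(1+3t)^{-1}(1+t)^{-2a}P(x)$ is $d$-even if and only if $P$ is a linear combination of $\widehat F_{a,d},\dots,\widehat F_{a,D}$.*

*Proof.* We have
$$1-x=\frac{1+3t^2}{(1+t)^2},\qquad 2+x=\frac{2(1+3t)}{(1+t)^2},\qquad J:=\frac{x^2}{(1-x)^3}=\frac{4t^2(1-t^2)^2}{(1+3t^2)^3}.$$
Following Bailey's cubic transformation [4], consider
$$\Phi(x)=(1-x)^{-a}g(J),\qquad g(J)=\sum_{i\ge0}\frac{(a)_{3i}}{i!\,(\frac12-d)_i\,(a+d+1)_i}\Big(\frac J4\Big)^i.$$
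Since $J$ is even in $t$, so is $(1+t)^{-2a}\Phi$.

The coefficient of $x^j$ in $\Phi$ is
$$\frac{(a)_j}{j!}\,{}_3F_2\!\left(\begin{matrix}a+j,\ -\frac j2,\ \frac{1-j}2\\ \frac12-d,\ a+d+1\end{matrix};1\right).$$
This series is terminating and balanced. With $j_-=\lfloor j/2\rfloor$ and $j_+=\lceil j/2\rceil$, the Pfaff–Saalschütz formula evaluates the coefficient as
$$\frac{(a)_j}{j!}\,\frac{(j_+-d)_{j_-}\,(a+d+\frac12+j_+)_{j_-}}{(\frac12-d)_{j_-}\,(a+d+1)_{j_-}}.$$
For $j\le d$ this is $f_j^{a,d}$, by the identity $(2A)_j=2^j(A)_{j_+}(A+\frac12)_{j_-}$. It vanishes for $d<j\le2d$, and it is nonzero for $j=d$ and for $j=2d+1$.

Hence $F_{a,d}$ has degree exactly $d$, and $\Phi-F_{a,d}$ has order exactly $2d+1$. As $x=2t+O(t^2)$, the odd part of $(1+t)^{-2a}F_{a,d}(x)$ has order exactly $2d+1$.

Now expand $P$ in the basis $F_{a,0},\dots,F_{a,D}$. The corresponding odd parts have the distinct orders $1,3,\dots,2D+1$. This proves the first statement.

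For the second, apply the operator $2a+3x\frac{d}{dx}$. It multiplies $x^j$ by $2a+3j\ne0$, so it preserves degrees and orders. It sends $F_{a,d}$ to $\widehat F_{a,d}$, and it sends $\Phi$ to
$$(2+x)(1-x)^{-a-1}\big(a\,g(J)+3Jg'(J)\big).$$
The latter is $(1+3t)(1+t)^{2a}$ times an even series, so the same argument applies. ∎

The normalizations are evaluations of the kind studied by Gessel and Stanton [14]. They follow from Lemma 11.

**Lemma 12.** *For $a>0$,*
$$F_{a,d}(1)=\prod_{i=0}^{d-1}\frac{(a+i+1)(2a+6i+3)}{(2i+1)(2a+3i+3)},\qquad \widehat F_{a,d}(1)=2a\prod_{i=0}^{d-1}\frac{(a+i+1)(2a+6i+5)}{(2i+1)(2a+3i+2)}.$$

*Proof.* The polynomial $(1-x)F_{a+1,d}$ has degree $d+1$, and its product with $(1+t)^{-2a}$ is $d$-even. By Lemma 11 it is a combination of $F_{a,d}$ and $F_{a,d+1}$. Comparing constant and leading terms gives
$$c\,(1-x)F_{a+1,d}=(1+c)F_{a,d}-F_{a,d+1},\qquad c=\frac{f_{d+1}^{a,d+1}}{f_d^{a+1,d}}=\frac{a(2a+4d+3)}{(2d+1)(2a+3d+3)}.$$
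Thus $F_{a,d+1}(1)=(1+c)F_{a,d}(1)$, and $1+c$ is the factor of index $d$ in the first product.

The same reasoning applies to the polynomials $\widehat F_{a,d}/2a$, with $c=\frac{(a+1)(2a+4d+3)}{(2d+1)(2a+3d+2)}$. ∎

### 4.2 Symmetries

The operators $R_i$ satisfy the Yang–Baxter equation (see [7]):
$$R_i(v,y)\,R_{i+1}(u,y)\,R_i(u,v)=R_{i+1}(u,v)\,R_i(u,y)\,R_{i+1}(v,y).$$
It allows a crossing of two adjacent lines to pass through a row. The next lemma is due to Di Francesco, Zinn-Justin and Zuber [6, 7, 8]. We recall its proof in our coordinates.

**Lemma 13.** *For $1\le i<L$,*
$$\Psi(\dots,z_{i+1},z_i,\dots)=R_i(z_i,z_{i+1})\,\Psi(\dots,z_i,z_{i+1},\dots).\tag{8}$$
*On the cylinder, (8) also holds for the pair $(L,1)$. On the strip, $\Psi$ is even in $z_1$ and in $z_L$.*

*Proof.* By the Yang–Baxter equation, $R_i(z_i,z_{i+1})$ intertwines the transfer matrices for the two orders of the parameters. It preserves the sum of the components, so (8) follows from the uniqueness of $\Psi$. On the cylinder, $T$ is covariant under rotation, which gives the pair $(L,1)$.

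On the strip, $R(z,-t)=R(t,-z)$, so changing $z_1$ into $-z_1$ exchanges the coefficients of the two crossings of the first column. Three of the four configurations of this column give the same connections. The exception is the one where both crossings are $e$. Hence only the product of the two coefficients of $e$ matters, and $T$ is even in $z_1$. The last column is treated in the same way, with the product of the coefficients of $1$. ∎

We next need the reflection equation for $\kappa$. A product $De_i$ is the closure obtained by placing $e_i$ above the closure $D$.

**Lemma 14.** *On two, three and four points respectively,*
$$\kappa_{12}(-s)\,R_1(s,-s)=\kappa_{12}(s),\tag{9}$$
$$\kappa_{12}(s)\,R_2(0,-s)=\kappa_{23}(s)\,R_1(s,0),\tag{10}$$
$$\kappa_{12}(s)\kappa_{34}(u)\,R_2(u,-s)R_1(u,s)=\kappa_{12}(u)\kappa_{34}(s)\,R_2(s,-u)R_3(-s,-u).\tag{11}$$

*Proof.* In (9), the coefficients on each side add up to $1$. The coefficient of $[\,]$ on the left is
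$$\frac{1+3s}{1+s}\cdot\frac{(1+s)(1-3s)}{(1-s)(1+3s)}=\frac{1-3s}{1-s},$$
as required. In (10), both sides equal $\big(2s[12]+2s[23]+(1-3s)[\,]\big)/(1+s)$.

In (11), the two sides have the same denominators. Put $A=1-s-u-3su$ and $B=1+s-u+3su$. The numerators are
$$X\big(B+2(u-s)e_1\big)\qquad\text{and}\qquad X'\big(B+2(u-s)e_3\big),$$
where
$$\begin{aligned}X={}&A\Big(4su[12,34]+2s(1-3u)[12]+2u(1-3s)[34]\\&\qquad+(1-3s)(1-3u)[\,]+2(s+u)[23]\Big)+8su(s+u)[14,23],\end{aligned}$$
and $X'$ is the mirror image of $X$. We have $X-X'=2A(s-u)([12]-[34])$.

The operator $e_1$ sends $[12]$, $[\,]$ and $[23]$ to $[12]$, and it sends the three other closures to $[12,34]$. The coefficients in $X$ of the first three add up to $AB$. By mirror symmetry, $Xe_1-X'e_3=AB([12]-[34])$. The two numerators are therefore equal. ∎

**Lemma 15.** *The function $Z(t;\mathbf s)$ is symmetric in the $s_j$ and even in each of them. In case II, it does not change if the unpaired inner point is placed first instead of last.*

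*Proof.* By the Yang–Baxter equation, the vector obtained by adding the row to $\Psi$ still satisfies (8) in the inner parameters. Then (9) gives evenness.

Apply (11) to this vector with four consecutive parameters $(u,s,-s,-u)$. By (8), the left side is the closure of the order $(s,-s,u,-u)$, and the right side is the closure of the order $(u,-u,s,-s)$. So adjacent pairs can be exchanged.

In the same way, (10) applied to the order $(s,0,-s)$ moves the unpaired point across a pair. ∎

We now introduce the function with two free parameters. Start from $\Psi$ with inner parameters
$$u,\ s_2,-s_2,\ \dots,\ s_r,-s_r,\ (0),\ v,$$
where the $0$ is present only in case II. Add no row. Close the points between $u$ and $v$ as before, and let the points carrying $u$ and $v$ play the role of the two ends. Let $G(u,v)$ be the weight of $\mathcal E$. It does not depend on $s_1$.

**Lemma 16.** *The function $h(t)\big(G(-t,t)-\varepsilon\big)$ is even in $t$.*

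*Proof.* Suppose that an event cannot occur when two given adjacent points are joined by a small arc. The term in $e_i$ of (8) then contributes nothing, so the weight $W$ of the event satisfies
$$W(\dots,v,u,\dots)=\frac{w(v,u)}{w(u,v)}\,W(\dots,u,v,\dots).\tag{12}$$

In case I, this applies to any two adjacent points among the left spectators and the left end. Move $u$ to the first position by (12), and use Lemma 13. This shows that $\big(\frac{1+u}{1-u}\big)^{\lceil\ell/2\rceil}G(u,v)$ is even in $u$. In the same way, $\big(\frac{1-v}{1+v}\big)^{\lfloor\ell/2\rfloor}G(u,v)$ is even in $v$. Now take $(u,v)=(-t,t)$.

In case II, $G$ is even in $u$ and in $v$ by Lemma 13.

In case III, the points $v,u$ are adjacent across the seam, and (12) shows that $G(u,v)/w(v,u)$ is symmetric in $u,v$. In case V, the same argument applies to the complementary event, whose weight is $1-G$.

In case IV, (12) applies to both adjacent pairs of the three consecutive points with parameters $v,0,u$. Hence $G(u,v)/\big(w(v,0)w(0,u)w(v,u)\big)$ is symmetric in $u,v$. At $(u,v)=(-t,t)$ the denominator is $(1+t)^2w(t,-t)$. ∎

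### 4.3 Specializations

**Lemma 17** [specialization of $Z$]. *For $t=s_1$ and for $t=-s_1$,*
$$(1-t)\,Z(t;\mathbf s)=2t\,G(-t,t).$$
*In case II, we also have $Z(0;\mathbf s)=0$.*

*Proof.* Since $Z$ is even in $s_1$, it suffices to treat $t=s_1$.

The first crossing of the row is then $R(s_1,s_1)=1$. So the left end is joined to the first point under the row, and the path arriving at the first inner point becomes the moving line. The remaining crossings carry this line, with its own parameter $s_1$, across the other inner points. By (8), they produce $\Psi$ with inner parameters $-s_1,s_2,-s_2,\dots,s_1$.

It remains to apply $\kappa(s_1)$. Its term $[\,]$ makes the left end a dead end, which is incompatible with $\mathcal E$. Its term $[12]$ has weight $2s_1/(1-s_1)$ and joins the left end to the point with parameter $-s_1$. What is left is $G(-s_1,s_1)$.

In case II, place the unpaired point first, by Lemma 15. At $t=0$ the first crossing is $R(0,0)=1$, so the left end leads to a dead end. ∎

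*Proof of Theorem 9.* By Lemma 17, at $t=\pm s_1$ we have
$$\varphi(t;\mathbf s)=2t\,h(t)\big(G(-t,t)-\varepsilon\big).$$
By Lemma 16, the right side is odd in $t$. So $\varphi(t;\mathbf s)+\varphi(-t;\mathbf s)$ vanishes at $t=\pm s_1$, and by Lemma 15 it vanishes at $t=\pm s_j$ for every $j$. The factors $t\pm s_j$ are pairwise non-associated primes of our ring, so their product divides it.

In case II, the quotient is even in $t$ and vanishes at $t=0$. It is therefore divisible by $t^2$. ∎

### 4.4 Homogeneous limit; conclusion

Set $\mathbf s=0$ and write $\varphi(t)=\varphi(t;0)$. Theorem 9 shows that $\varphi(t)+\varphi(-t)$ is $O(t^{2d+2})$ in cases I and II, and $O(t^{2n})$ in the other cases. We combine this with Lemma 10.

*Proof of Theorem 3.* Cases I and II cover all pairs $(L,d)$. Put $a=L-2d$ and $P(x)=\sum_jS(L,d;j)x^j$. In both cases,
$$\frac{\varphi(t)}{2t}=(1-t^2)^a\,(1+t)^{-2a}P(x),$$
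and this series is $d$-even. Since $\deg P\le d$, Lemma 11 shows that $P$ is a multiple of $F_{a,d}$. This is (1).

For $L=2n$ and $d=n-1$, we obtain $\mathbb P(\nu=k)=f_{k-1}^{2,n-1}/F_{2,n-1}(1)$. This expression and the right side of (2) have the same ratio between the terms $k+1$ and $k$, namely
$$\frac{k+1}{k}\cdot\frac{4(n-k)(n+k+\frac12)}{(2n-k-1)(2n+k+2)}.$$
At $k=1$, both equal $1$ for $n=1$. By Lemma 12, both are multiplied by $\frac{(2n-1)(3n+4)}{(n+2)(6n+1)}$ when $n$ becomes $n+1$. This proves (2).

Finally, $3\,\mathbb E\nu+1=\widehat F_{2,n-1}(1)/F_{2,n-1}(1)$, and Lemma 12 gives (3). ∎

*Proof of Theorem 4.* In cases III and IV, write $Z(t;0)=xP(x)$, where $\deg P\le n-1$. Then
$$\frac{\varphi(t)}{2t}=(1-t^2)\,(1+3t)^{-1}(1+t)^{-2a}P(x),$$
with $a=3/2$ in case III and $a=5/2$ in case IV. This series is $(n-1)$-even, so $P$ is a multiple of $\widehat F_{a,n-1}$.

In case III, it follows that $k\,\mathbb P(\nu=k)$ is proportional to $3k\,f_{k-1}^{3/2,n-1}$. In case IV, $\mathbb P(\nu=k)$ is proportional to $(3k+2)f_{k-1}^{5/2,n-1}$. Lemma 12 gives
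$$F_{3/2,n-1}(1)=\frac{4n^2-1}{3n},\qquad \widehat F_{5/2,n-1}(1)=5\prod_{i=0}^{n-2}\frac{(2i+7)(3i+5)}{(2i+1)(3i+7)},$$
which proves (4) and (5). ∎

*Proof of Theorem 5.* In case V, put
$$P(x)=\frac{1-x\,\mathbb E\,x^{K_n}}{1-x}=\sum_{k=0}^n\mathbb P(K_n\ge k)\,x^k.$$
Using $(1-t)(1+3t)+4t^2=(1+t)^2$, we find
$$1-2t\,\varphi(t)=\frac{(1+t)^2\big(1-xZ(t;0)\big)}{(1-t)(1+3t)}=\frac{1+3t^2}{1-t^2}\cdot\frac{1+t}{1+3t}\,P(x).$$
The left side is $n$-even. By Lemma 11 with $a=-\frac12$, and since $P(0)=1$, we have $P=-\widehat F_{-1/2,n}$. Thus
$$\mathbb P(K_n\ge k)=(1-3k)\,f_k^{-1/2,\,n}.$$
Since $4^k(-\frac12)_k/k!=-\binom{2k}{k}/(2k-1)$, this is (7). Letting $n\to\infty$ and using Lemma 8 gives (6). ∎

*Proof of Corollary 6.* Fix $a\ge1$ and put $b=a+d+\frac12$. Then
$$f_j^{a,d}=\frac{(a)_j}{j!}\prod_{i<j}\frac{(1-i/d)(1+i/b)}{(1-i/2d)(1+i/2b)},\qquad \frac{(a)_j}{j!}\sim\frac{j^{a-1}}{\Gamma(a)}\quad(j\to\infty).$$
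For $j=O(d^{2/3})$, the logarithm of the product is $-j^3/(4d^2)+o(1)$. For all $j\le d$, since $b\ge d$, its $i$-th factor is at most
$$\frac{1-i^2/d^2}{1-i^2/4d^2}\le\exp\Big(-\frac{3i^2}{4d^2}\Big).$$

By dominated convergence, if $j$ has law proportional to $f_j^{a,d}$, then $j/d^{2/3}$ converges to the law with density proportional to $y^{a-1}e^{-y^3/4}$ on $y>0$. So $j^3/(4d^2)$ converges to a Gamma variable of shape $a/3$.

In all our cases $4d^2\sim L^2$. We have $a=2$ on even strips, $a=1$ on odd strips and $a=3/2$ on even cylinders. On odd cylinders, the additional factor $3k+2$ raises the exponent $a=5/2$ to $7/2$. ∎
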